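\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\SD}{\mathcal D}
\newcommand{\SN}{\mathcal N}
\newcommand{\SB}{\mathcal B}
\newcommand{\SM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Box-counting measures of sponges]{Box-counting measures of self-affine sponges and their gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

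\begin{abstract}
We determine, up to a multiplicative constant, the box-counting function of the cylinders of a diagonal self-affine sponge with neat projections. This class contains all Bara\'nski sponges and all sponges of generalized Lalley-Gatzouras type in $\R^d$. For a cylinder $R$ the answer is
$\mu(R)\,\delta^{-\beta}(\log\frac1\delta)^{-\kappa}(\log\log\frac1\delta)^{\ell}$,
where $\mu$ is a finite sum of Bernoulli measures, $\kappa\ge0$ is a dyadic rational and $\ell\geq 0$ is an integer. A box-counting measure in the sense of Huang, Rao, Wen and Xu exists if and only if $\kappa=0$. This always holds in the plane, but it fails for a Bara\'nski sponge in $\R^3$ generated by five maps. Modulo $1$, every dyadic rational occurs as $\kappa$, together with every $\ell$. In all cases, bi-Lipschitz maps preserve the exponents, and they preserve $\mu$ up to a bounded density.
\end{abstract}
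\maketitle

\section{\textbf{Introduction}}

Let $X$ be a compact metric space whose box dimension $\beta$ exists. For $R\subset X$, write $\SN_\delta(R)$ for the largest number of disjoint balls of radius $\delta$ centered in $R$. Huang, Rao, Wen and Xu \cite{HRWX} call a finite Borel measure $\mu$ on $X$ a \emph{box-counting measure} if there are a constant $M$ and a sequence of coverings of $X$ by compact sets, with bounded multiplicity and mesh tending to $0$, such that every member $R$ of these coverings satisfies
\begin{equation}\label{eq:bcm}
M^{-1}\mu(R)\,\delta^{-\beta}\le \SN_\delta(R)\le M\mu(R)\,\delta^{-\beta}\qquad(0<\delta\le\delta_0(R)).
\end{equation}
If $X$ is the attractor of an iterated function system (IFS) and the coverings consist of cylinders, $\mu$ is a \emph{cylinder box-counting measure}.

They proved that if $f$ is a bi-Lipschitz map between doubling spaces with box-counting measures $\mu$ and $\mu'$, then $\mu\circ f^{-1}\sim\mu'$, meaning that each of the two measures is bounded by a constant multiple of the other. This extends results of Rao, Yang and Zhang \cite{RYZ} and of Banaji and Kolossv\'ary \cite{BK} on Bedford-McMullen carpets. They also established existence in two cases, which sharpens the dimension formulas of \cite{LG,Bar}.

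\begin{prop}[\cite{HRWX}]\label{prop:HRWX}
Sponges of generalized Lalley-Gatzouras type in $\R^d$ and Bara\'nski carpets in $\R^2$ have cylinder box-counting measures.
\end{prop}

The first case has since been applied to counting $\delta$-connected components \cite{ZY}. In that case the coordinates contract in a fixed order, and in the second case there are only two coordinates. It is natural to ask whether these restrictions can be removed: \emph{does every Bara\'nski sponge in $\R^d$ have a box-counting measure?} For such sponges, Kolossv\'ary \cite{K23} proved that the box dimension exists and gave a variational formula for it; see also \cite{KP,FJ,K21}. To our knowledge, the order of magnitude of $\SN_\delta$ has not been determined.

We find this order of magnitude for all these sponges. The answer to the question is negative as soon as $d\geq3$. However, \eqref{eq:bcm} and its consequences hold again once $\delta^{-\beta}$ is replaced by the correct gauge.

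First we fix the class of sets. Let $[d]=\{1,\dots,d\}$, and let $\Phi=\{\phi_a\}_{a\in\SD}$ be a finite family of distinct maps
$$\phi_a(x)=(\phi_{a,1}(x_1),\dots,\phi_{a,d}(x_d)),$$
where each $\phi_{a,j}$ is a contracting similarity sending $[0,1]$ into itself. The attractor $\Lambda$ is a \emph{diagonal self-affine sponge}. For a finite word $I\in\SD^*$, let $\phi_I$ be the corresponding composition and let $\Lambda_I=\phi_I(\Lambda)$ be the \emph{cylinder}. For $\emptyset\ne J\subset[d]$, let $\SD_J$ be the set of distinct maps $(\phi_{a,j})_{j\in J}$, $a\in \SD$. For $b\in\SD_J$, define $\chi(b)\in\R^d$ by
$$\chi_j(b)=-\log|\phi_{b,j}'|\quad (j\in J),\qquad \chi_j(b)=0\quad(j\notin J),$$
and extend $\chi$ additively to words.

\begin{defi}\label{def:neat}
A nonempty set $J\subset[d]$ is \emph{leading} if $J=[d]$, or if some $I\in\SD^*$ satisfies $\max_{j\in J}\chi_j(I)<\min_{j\notin J}\chi_j(I)$. The sponge is \emph{neat} if, for each leading $J$, the images of $(0,1)^J$ under the maps in $\SD_J$ are pairwise disjoint. It is a \emph{Bara\'nski sponge} if this disjointness holds for all singletons $J$, and hence for all $J$.
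\end{defi}

Sponges of generalized Lalley-Gatzouras type are neat, because their leading sets are initial segments of the coordinate ordering. So are sponges with the separation of principal projections condition of \cite{FK,K23}. A closely related condition is used by Das and Simmons \cite{DS}.

For $t\in\R^d$ and a permutation $\sigma$ of $[d]$, put
$$P_J(t)=\sum_{b\in\SD_J}e^{-t\cdot\chi(b)},\qquad J_n=\{\sigma(1),\dots,\sigma(n)\},$$
and let $T_\sigma=\{t;\ P_{J_n}(t)\le1\text{ for }1\le n\le d\}$. With $\one=(1,\dots,1)$, set
\begin{equation}\label{eq:beta}
\beta_\sigma=\inf_{t\in T_\sigma}t\cdot\one\in[-\infty,\infty),\qquad \beta=\max_\sigma\beta_\sigma .
\end{equation}
We call $\sigma$ \emph{optimal} if $\beta_\sigma=\beta$. The following is our main result.

\begin{thm}\label{thm:main}
Let $\Lambda\subset\R^d$ be a neat sponge. There exist a dyadic rational $\kappa\ge0$, an integer $\ell\ge0$, a sum $\mu$ of at most $d!$ Bernoulli measures with positive weights, and a constant $M$, such that for the gauge
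$$h(\delta)=\delta^{-\beta}\Big(\log\frac1\delta\Big)^{-\kappa}\Big(\log\log\frac1\delta\Big)^{\ell}$$
every cylinder $R$ satisfies
\begin{equation}\label{eq:main}
M^{-1}\mu(R)\,h(\delta)\le\SN_\delta(R)\le M\mu(R)\,h(\delta)\qquad(0<\delta\le\delta_0(R)).
\end{equation}
The sponge has a box-counting measure if and only if $\kappa=0$. In that case $\ell=0$, and $\mu$ is a cylinder box-counting measure.
\end{thm}

The exponents are explicit. For each optimal $\sigma$ one minimizes a piecewise affine function on a finite union of polytopes; $\kappa$ comes from the minimum value and $\ell$ from the dimension of the set of minimizers (Definition \ref{def:profile}). Proposition \ref{prop:criterion} decides by linear algebra whether $\kappa=0$. For non-degenerate contraction ratios the answer is particularly simple.

\begin{thm}\label{thm:generic}
Let $\Lambda$ be a neat sponge such that the vectors $\chi(a)$, $a\in\SD$, span $\R^d$. For each optimal $\sigma$, the infimum in \eqref{eq:beta} is attained at a unique point $t^\sigma$. Moreover $\ell=0$ and
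$$\kappa=\frac12\min_{\sigma\ \mathrm{optimal}}\#\{n;\ P_{J_n}(t^\sigma)<1\}.$$
\end{thm}

The $d$ equations $P_{J_n}(t)=1$ are those used in \cite{HRWX} to define the measures of Proposition \ref{prop:HRWX}. So, under the hypothesis of Theorem \ref{thm:generic}, a box-counting measure exists exactly when their solution is the minimizer for some optimal $\sigma$.

\begin{example}[A Bara\'nski sponge without box-counting measure]\label{ex:five}
Let $g_1(y)=y/4$ and $g_2(y)=(y+4)/5$. Let $\Lambda\subset\R^3$ be generated by the five maps
$$\Big(\frac x3,\,g_i(y),\,g_j(z)\Big)\quad(i,j\in\{1,2\}),\qquad\Big(\frac{x+2}3,\,g_1(y),\,g_1(z)\Big).$$
If $s$ solves $(4^{-s}+5^{-s})^2+16^{-s}=2$, then $\beta=\log2/\log3+2s$, and $\SN_\delta(\Lambda)$ is comparable to $\delta^{-\beta}(\log\frac1\delta)^{-1/2}$. This is verified in Section \ref{sec:examples}.
\end{example}

Next, we describe the gauges that occur. Part (iii) shows that neither the dyadic exponent nor the iterated logarithm can be removed from Theorem \ref{thm:main}.

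\begin{thm}\label{thm:range}
$(i)$ For a neat sponge in $\R^d$, either $\kappa=0$ or $\frac14\le\kappa\le\frac{d-2}2$. In particular $\kappa=0$ if $d\le2$. If $d=3$, then $(\kappa,\ell)$ is $(0,0)$ or $(\frac12,0)$.

$(ii)$ There are Bara\'nski sponges with $\kappa=\frac14$ in $\R^5$, and with $\kappa=\frac{d-2}2$ in $\R^d$ for each $d\ge3$.

$(iii)$ For every dyadic rational $x$ and every integer $\ell_0\ge0$, there is a Bara\'nski sponge with $\kappa-x\in\Z$ and $\ell=\ell_0$.
\end{thm}

The Lipschitz invariance proved in \cite{HRWX} extends to all neat sponges, whether or not $\kappa=0$.

\begin{thm}\label{thm:Lip}
Let $\Lambda$ and $\Lambda'$ be neat sponges, with measures $\mu$ and $\mu'$ as in Theorem \ref{thm:main}. If $f:\Lambda\to\Lambda'$ is a bi-Lipschitz bijection, then the two sponges have the same $(\beta,\kappa,\ell)$, and $\mu\circ f^{-1}\sim\mu'$. Hence $\mu$ and $\mu'$ share their multifractal spectrum, and one is doubling exactly when the other is.
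\end{thm}

\begin{remark}
Some hypothesis on the projections is necessary. Banaji \cite{Ban} has recently constructed diagonal self-affine sets whose box dimension does not exist, even under the strong separation condition when $d\ge4$.
\end{remark}

\begin{remark}
The $\delta$-neighbourhood of a neat sponge has volume comparable to $\delta^dh(\delta)$. Thus its $\beta$-dimensional upper Minkowski content is always finite, and it vanishes if and only if $\kappa>0$.
\end{remark}

\begin{remark}
Our coding of $\delta$-cubes by tuples of words is the usual one by approximate cubes \cite{KP,DS,K23}, and \eqref{eq:beta} is a dual counterpart of the variational formula in \cite{K23}. The method of types used there loses powers of $\log\frac1\delta$, so we use a renewal estimate instead. Roughly, a factor $(\log\frac1\delta)^{-1/2}$ appears when two coordinates must reach the scale $\delta$ at the same time. For a single random walk, this is the familiar decay of the Green function along the drift \cite{Don}. Here up to $d$ walks are run in succession, and the fluctuations of one can fix the duration of another. This produces the dyadic exponents and the iterated logarithm.
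\end{remark}

Theorem \ref{thm:range} does not give the complete list of gauges in a fixed dimension $d\geq4$, and we leave this open.

\medskip
\noindent\textbf{Open problem.} For given $d\ge4$, which pairs $(\kappa,\ell)$ occur for neat sponges in $\R^d$?
\medskip

Section \ref{sec:words} converts box-counting into the counting of words, and Section \ref{sec:beta} studies the problem \eqref{eq:beta}. The renewal estimate occupies Section \ref{sec:renewal}. Theorems \ref{thm:main} and \ref{thm:Lip} follow in Section \ref{sec:main}. Section \ref{sec:existence} contains the existence criterion and the proofs of Theorems \ref{thm:generic} and \ref{thm:range}(i). The examples are constructed in Section \ref{sec:examples}.

\section{\textbf{From boxes to words}}\label{sec:words}

From now on $\Lambda$ is neat, $\delta=e^{-L}$ and $Q_C=[-C,C]^d$. We write $f\lesssim g$ if $f$ is at most a constant times $g$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constants may depend on $\Phi$ and on fixed auxiliary data, but not on $L$ or on the cylinder. We use balls of $\R^d$ to define $\SN_\delta$; using balls of $\Lambda$ changes only the constants. Let $\chi_*$ and $\chi^*$ be the smallest and the largest of the numbers $\chi_j(a)$, $a\in\SD$.

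A \emph{$\sigma$-tuple} is a sequence $w=(w_d,\dots,w_1)$ of possibly empty words $w_n\in\SD_{J_n}^*$. Put $\chi(w)=\sum_n\chi(w_n)$ and
$$M_\sigma(I,L,C)=\#\{\sigma\text{-tuples }w;\ \chi(I)+\chi(w)\in L\one+Q_C\}.$$

\begin{lemma}\label{lem:words}
$(i)$ If $L>\max_j\chi_j(I)$, then $\SN_\delta(\Lambda_I)\lesssim\sum_\sigma M_\sigma(I,L,\chi^*)$.

$(ii)$ There is $B>1$, depending only on $\Phi$, such that for all $\sigma$, $L$, $C\ge0$ and every set $\mathcal I$ of words of equal length,
$$\sum_{I\in\mathcal I}M_\sigma(I,L,C)\le B^{C+1}\,\SN_\delta\Big(\bigcup_{I\in\mathcal I}\Lambda_I\Big).$$
\end{lemma}

\begin{proof}
Let $\mathbf Q(I,w)$ be the box whose side in the coordinate $j=\sigma(n)$ is
$$\phi_{I,j}\circ\phi_{w_d,j}\circ\cdots\circ\phi_{w_n,j}([0,1]).$$
This side has length $e^{-\chi_j(I)-\chi_j(w)}$. Lifting the letters of $w$ to $\SD$ shows that $\mathbf Q(I,w)$ meets $\Lambda_I$.

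(i) Let $x\in\Lambda_I$ have a coding $\omega$ that begins with $I$. Let $k_j>|I|$ be the least $k$ with $\chi_j(\omega_1\dots\omega_k)\ge L$. Choose $\sigma$ with $k_{\sigma(1)}\ge\dots\ge k_{\sigma(d)}$, and put $k_{\sigma(d+1)}=|I|$. Let $w_n$ be the projection to $\SD_{J_n}^*$ of the block of $\omega$ in the positions $k_{\sigma(n+1)}+1,\dots,k_{\sigma(n)}$. Then $x\in\mathbf Q(I,w)$, and all coordinates of $\chi(I)+\chi(w)$ lie in $[L,L+\chi^*]$. The box has sides at most $\delta$, so it contains boundedly many centers of a $\delta$-packing.

(ii) We claim that a point $x$ is interior to at most $B_1^{C+1}$ of the boxes counted on the left, for a constant $B_1$. The point determines $I$, since $[d]$ is leading. Given $I,w_d,\dots,w_{n+1}$, we count the choices of $w_n$.

If $J_n$ is leading, then neatness shows that of any two candidates one is a prefix of the other. Also $\chi_{\sigma(n)}(w_n)$ lies in a given interval of length $2C$. So there are at most $1+2C/\chi_*$ candidates.

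If $J_n$ is not leading, let $I'\in\SD^*$ be a lift of $Iw_d\dots w_{n+1}$. For all $j\notin J_n$ we have $\chi_j(I')\ge L-C$, so $\chi_i(I')\ge L-C$ for some $i\in J_n$. Then $\chi_i(w_n)\le2C$, which leaves at most $(\#\SD+1)^{2C/\chi_*}$ candidates. The claim follows.

Each box has sides between $\delta e^{-C}$ and $\delta e^C$ and meets $X=\bigcup_{I\in\mathcal I}\Lambda_I$. As $X$ is covered by $\SN_\delta(X)$ balls of radius $2\delta$, the boxes lie in a set of volume $\lesssim\SN_\delta(X)(\delta e^C)^d$. Comparing volumes gives (ii).
\end{proof}

\begin{lemma}\label{lem:cyl}
A point lies in at most $2^d$ cylinders of a given level. If $\nu$ is the Bernoulli measure on $\Lambda$ with positive weights $(p_a)$, then $\nu(\Lambda_I)=p_I:=p_{a_1}\cdots p_{a_k}$ for $I=a_1\dots a_k$.
\end{lemma}

\begin{proof}
The boxes $\phi_I([0,1]^d)$ of one level have disjoint interiors, which gives the first assertion. If $I\neq I'$ have equal length, then $\phi_{I,j}((0,1))$ and $\phi_{I',j}((0,1))$ are disjoint for some $j$. So $\Lambda_I\cap\Lambda_{I'}$ lies in a hyperplane $x_j=\mathrm{const}$, and the maps $\phi_{a,j}$ have no common fixed point. The $j$-th marginal of $\nu$ then has no atoms, for otherwise the finite set of its heaviest atoms would be invariant under all the expanding maps $\phi_{a,j}^{-1}$. Hence $\nu(\Lambda_I\cap\Lambda_{I'})=0$, and the second assertion follows.
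\end{proof}

\section{\textbf{The exponent $\beta$}}\label{sec:beta}

Fix $\sigma$ and $t\in T_\sigma$, and write $p_b=e^{-t\cdot\chi(b)}$. Let $\nu_n$ be the sub-probability measure on $\R^d$ to which each $b\in\SD_{J_n}$ contributes the mass $p_b$ at $\chi(b)$. Put
$$m_n=\sum_{b\in\SD_{J_n}}p_b\,\chi(b)=-\nabla P_{J_n}(t),\qquad G_n=\sum_{k\ge0}\nu_n^{*k},$$
and $G=G_1*\dots*G_d$. The vector $m_n$ is positive on $J_n$ and zero elsewhere, so $m_1,\dots,m_d$ is a basis of $\R^d$. Since $G$ gives a tuple $w$ the mass $e^{-t\cdot\chi(w)}$, we have for fixed $C$
\begin{equation}\label{eq:tilt}
M_\sigma(I,L,C)\asymp e^{L\,t\cdot\one}\,p_I\,G\big(L\one-\chi(I)+Q_C\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:Gbound}
G(x+Q_C)\le(1+2C/\chi_*)^d\qquad(x\in\R^d).
\end{equation}
Indeed, once $w_d,\dots,w_{n+1}$ are given, $\chi_{\sigma(n)}(w_n)$ is confined to an interval of length $2C$. The total mass of such words $w_n$ is the expected number of visits to that interval by a killed random walk with steps at least $\chi_*$.

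Together with Lemma \ref{lem:words}(i), these estimates give $\overline{\dim}_B\Lambda\le\beta$. In particular $\beta\ge0$.

\begin{lemma}\label{lem:attain}
If $\sigma$ is optimal, then the infimum defining $\beta_\sigma$ is attained.
\end{lemma}

\begin{proof}
The functions $P_J$ are smooth and convex, and all are less than $1$ at large multiples of $\one$. So the Kuhn-Tucker conditions are necessary and sufficient for minimizing a smooth convex function on $T_\sigma$ \cite[\S28]{Roc}.

For $\varepsilon>0$, let $t=t_\varepsilon$ minimize $t\cdot\one+\varepsilon|t|^2/2$ on $T_\sigma$. Then $\one+\varepsilon t=\sum_nc_nm_n$, where $c_n\ge0$, and $c_n=0$ unless $P_{J_n}(t)=1$. Choose a random tuple in which $w_n$ consists of $\lfloor c_nL\rfloor$ independent letters with law $(p_b)$. Given $\eta>0$, for large $L$ we have $|\chi(w)-L(\one+\varepsilon t)|\le\eta L$ with probability at least $1/2$. A tuple has probability $e^{-t\cdot\chi(w)}$, so
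$$M_\sigma\big(\emptyset,L,(\varepsilon|t|+\eta)L\big)\ge\tfrac12\exp\big(L(t\cdot\one+\varepsilon|t|^2-\eta|t|)\big).$$
Apply Lemma \ref{lem:words}(ii), and let $L\to\infty$ and then $\eta\to0$. This gives
$$t\cdot\one+\varepsilon|t|^2\le\beta+\varepsilon|t|\log B.$$
As $t\cdot\one\ge\beta_\sigma=\beta$, we get $|t_\varepsilon|\le\log B$. Any limit point of $t_\varepsilon$ as $\varepsilon\to0$ is a minimizer.
\end{proof}

For each optimal $\sigma$ we fix a minimizer $t$, and set $A=\{n;\ P_{J_n}(t)=1\}$. The Kuhn-Tucker conditions read
\begin{equation}\label{eq:KT}
\one=\sum_{n\in A}c_nm_n,\qquad c_n\ge0 .
\end{equation}
Put $A_0=\{n\in A;\ c_n>0\}$ and $A_1=A\setminus A_0$. The coordinate $\sigma(d)$ shows that $d\in A_0$. Hence $(p_a)_{a\in\SD}$ is a probability vector, and we denote its Bernoulli measure by $\mu_\sigma$. The midpoint of two minimizers is a minimizer, so it also satisfies $P_{[d]}=1$. By strict convexity of the exponential, $(p_a)$ therefore does not depend on the choice of $t$.

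\section{\textbf{A renewal estimate}}\label{sec:renewal}

In this section $\sigma$ is optimal and $t$ is the chosen minimizer. Let
$$W_n=\spn\{\chi(b);\ b\in\SD_{J_n}\},\qquad W=W_d,\qquad V=\sum_{n\in A_0}W_n.$$

\subsection{\textbf{Balanced profiles}}
A word $w_n$ of length $L^{\alpha_n}$ has a drift of size $L^{\alpha_n}$ along $m_n$, and fluctuations of size $L^{\alpha_n/2}$ in $W_n$. This motivates the following definition.

\begin{defi}\label{def:profile}
A \emph{profile} is a vector $\alpha\in[0,\frac12]^{A_1}$, extended by $\alpha_n=1$ for $n\in A_0$. For $\theta\geq0$ put
$$U_\theta=\spn\{m_n;\ n\in A,\ \alpha_n>\theta\},\qquad V_\theta=\sum_{n\in A,\ \alpha_n>\theta}W_n.$$
The profile is \emph{balanced} if for every $\theta\in[0,\frac12)$ there are numbers $\gamma_n>0$ with
$$\sum_{n\in A_1,\ \alpha_n>\theta}\gamma_nm_n\in V_{2\theta}.$$
Let $\SB$ be the set of balanced profiles; it contains $0$. Define
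\begin{equation}\label{eq:psi}
\psi(\alpha)=\int_0^{\infty}\big(\dim(U_\theta+V_{2\theta})-\dim U_\theta\big)\,d\theta ,
\end{equation}
where the integrand vanishes for $\theta\geq\frac12$. Finally, let
$$\kappa_\sigma=\min_\SB\psi,\qquad \SM=\{\alpha\in\SB;\ \psi(\alpha)=\kappa_\sigma\},\qquad \ell_\sigma=\dim\SM.$$
\end{defi}

\begin{lemma}\label{lem:poly}
A profile is balanced if and only if every linear form $f$ vanishing on $V$ satisfies
\begin{equation}\label{eq:F}
\max_{f(m_n)>0}\alpha_n\le\max\Big\{\max_{f(m_n)<0}\alpha_n,\ \max_{f|_{W_n}\ne0}\frac{\alpha_n}2\Big\},
\end{equation}
where $n$ ranges over $A_1$ and $\max\emptyset=0$. The sets $\SB$ and $\SM$ are finite unions of compact polytopes, and $\SM$ contains a point all of whose coordinates are $0$ or powers of $\frac12$. The number $\kappa_\sigma$ is a dyadic rational, and
\begin{equation}\label{eq:growth}
\psi(\alpha)-\kappa_\sigma\gtrsim\dist(\alpha,\SM)\qquad(\alpha\in\SB).
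\end{equation}
\end{lemma}

\begin{proof}
Stiemke's theorem \cite{Sti} says that finitely many vectors have no vanishing combination with strictly positive coefficients if and only if some linear form is nonnegative on all of them and positive on one. Apply it in $\R^d/V_{2\theta}$. The balance condition fails at $\theta$ exactly when, for some $f$ vanishing on $V$, the left side of \eqref{eq:F} exceeds $\theta$ and the right side does not. This proves the first assertion. In particular $\SB$ is closed.

Cut the cube $[0,\frac12]^{A_1}$ by the hyperplanes $\alpha_n=\alpha_{n'}$ and $\alpha_n=\alpha_{n'}/2$. On each relatively open cell, of any dimension, the order of the numbers $0,\frac12,\alpha_n,\alpha_n/2$ is constant. So the cell lies in $\SB$ or misses it, and $\psi$ is affine on it. Since $\psi$ is continuous, $\SB$ is a union of closed cells on which $\psi$ is affine, and $\SM$ is a union of faces of these cells. Writing $\alpha$ as a convex combination of the vertices of its cell gives \eqref{eq:growth}.

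Suppose that a coordinate $\alpha_n>0$ is not a power of $\frac12$. Multiplying all coordinates lying in $\alpha_n2^{\Z}$ by a number close to $1$ keeps the point in its open cell, so the point is not a vertex. At a vertex, therefore, the integrand in \eqref{eq:psi} is an integer-valued step function with dyadic jump points.
\end{proof}

The goal of this section is the following estimate.

\begin{prop}\label{prop:renewal}
For each sufficiently large $C$ and every $y\in W$,
$$G(L\one-y+Q_C)\asymp L^{-\kappa_\sigma}(\log L)^{\ell_\sigma}\qquad(L\ge L_0(y)).$$
The threshold for $C$ and the implied constants do not depend on $y$.
\end{prop}

\subsection{\textbf{Two lemmas on zonotopes}}
For a symmetric convex body $E$, let $\|\cdot\|_E$ be the norm with unit ball $E$. Fix vectors $v_1,\dots,v_N\in\R^d$. The volume of a sum of segments is the sum of the volumes of the parallelepipeds spanned by $d$ of them. Hence, uniformly in $r_i\geq0$,
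\begin{equation}\label{eq:zono}
\vol\Big(Q_1+\sum_ir_i[-v_i,v_i]\Big)\asymp\max_S\prod_{i\in S}r_i,
\end{equation}
where $S$ runs over the index sets, possibly empty, for which $(v_i)_{i\in S}$ is linearly independent.

\begin{lemma}\label{lem:Poisson}
Let $Y=\sum_i\xi_iv_i$, where the $\xi_i$ are independent Poisson variables with means $\lambda_i\geq0$, and let $E=Q_1+\sum_i\sqrt{\lambda_i}\,[-v_i,v_i]$. Fix $C$ large enough in terms of the $v_i$, and fix $M\geq1$. Then, uniformly in $(\lambda_i)$ and $x\in\R^d$:

$(i)$ $\PP(Y\in x+Q_C)\lesssim\vol(E)^{-1}(1+\|x-\EE Y\|_E)^{-M}$;

$(ii)$ $\PP(Y\in x+Q_C)\gtrsim\vol(E)^{-1}$ if $\|x-\EE Y\|_E\le1$.
\end{lemma}

\begin{proof}
(i) Take $S$ attaining the maximum in \eqref{eq:zono}, and condition on $(\xi_i)_{i\notin S}$. Only boundedly many values of $(\xi_i)_{i\in S}$ put $Y$ in $x+Q_C$, and each has probability $\lesssim\prod_{i\in S}\lambda_i^{-1/2}$. Thus
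\begin{equation}\label{eq:conc}
\sup_x\PP(Y\in x+Q_C)\lesssim\vol(E)^{-1}.
\end{equation}
Now suppose that $R=\|x-\EE Y\|_E\ge4C$. Write $Y=Y'+Y''$ with independent summands of the same form and parameters $\lambda_i/2$. If $Y\in x+Q_C$, then one summand, say $Y'$, satisfies $\|Y'-\EE Y'\|_E\ge R/4$. This has probability $\lesssim R^{-M}$, because $\|v_i\|_E\lesssim(1+\sqrt{\lambda_i})^{-1}$ and a Poisson variable of mean $\lambda$ has $M$-th absolute central moment $\lesssim(1+\sqrt\lambda)^M$. Condition on $Y'$ and apply \eqref{eq:conc} to $Y''$.

(ii) Write $x\in Q_1+\sum_i(\lambda_i+\eta_i\sqrt{\lambda_i})v_i$ with $|\eta_i|\le1$. Call $i$ large if $\lambda_i\ge100$. Put $k_i=\lfloor\lambda_i+\eta_i\sqrt{\lambda_i}\rfloor$ for large $i$, and $k_i=0$ otherwise. Then $\sum k_iv_i-x$ is bounded. Let $\Gamma$ be the set of $j\in\Z^N$ with $|j_i|\le\sqrt{\lambda_i}$ for large $i$, and $j_i=0$ otherwise.

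The points $\sum j_iv_i$, $j\in\Gamma$, lie in $E$, which is covered by $\lesssim\vol(E)$ unit cubes. So there is $\Gamma'\subset\Gamma$ with $\#\Gamma'\gtrsim\#\Gamma/\vol(E)$ whose points lie in one cube. Fix $j^0\in\Gamma'$. For $j\in\Gamma'$, the event $\xi=k+j-j^0$ implies $Y\in x+Q_C$. For large $i$, the $i$-th entry of $k+j-j^0$ is within $3\sqrt{\lambda_i}+1$ of $\lambda_i$. By Stirling's formula, this event has probability $\gtrsim\prod_{i\text{ large}}\lambda_i^{-1/2}\asymp1/\#\Gamma$. Summing over $\Gamma'$ proves (ii).
\end{proof}

For $u\in\R^A$ and $s\in[0,\infty)^A$, put $m(u)=\sum_{n\in A} u_nm_n$ and
$$E(s)=Q_1+\sum_{n\in A}\sum_{b\in\SD_{J_n}}\sqrt{s_np_b}\,[-\chi(b),\chi(b)].$$
Let $r=\log L\geq1$. We extend each $z\in[0,\infty)^{A_1}$ by $z_n=r$ on $A_0$, and define $\Psi(z)$ by \eqref{eq:psi} with $z$ in place of $\alpha$. Then $\Psi(r\alpha)=r\psi(\alpha)$, and $\Psi$ is Lipschitz with a constant independent of $r$. Put $E_z=E((e^{z_n})_{n\in A})$ and
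$$\Omega_z=\{u\in\R^A;\ m(u)\in E_z,\ |u_n|\le e^{z_n}\text{ for all }n\}.$$

\begin{lemma}\label{lem:vol}
We have $\vol(\Omega_z)/\vol(E_z)\asymp e^{-\Psi(z)}$.
\end{lemma}

\begin{proof}
For a symmetric convex body and a fixed linear surjection, the volume of the body is comparable to the volume of its image times the volume of its section by the kernel. Indeed, no parallel section is larger than the central one, and every section over the image of half the body contains a translate of half the central one.

Apply this to the body $\prod_n[-e^{z_n},e^{z_n}]\times E_z$ and the map $(u,x)\mapsto m(u)-x$. With $Z=E_z+\sum_ne^{z_n}[-m_n,m_n]$, we get
$$\vol(\Omega_z)\vol(Z)\asymp\vol(E_z)\prod_{n\in A}e^{z_n}.$$
The maximum in \eqref{eq:zono} is found by choosing independent vectors greedily, in decreasing order of weight. With the spaces $U_\theta,V_\theta$ formed from $z$, this gives
$$\log\vol(Z)=\int_0^\infty\dim(U_\theta+V_{2\theta})\,d\theta+O(1).$$
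Finally, $\sum_nz_n=\int_0^\infty\dim U_\theta\,d\theta$, since the $m_n$ are independent.
\end{proof}

\subsection{\textbf{Proof of Proposition \ref{prop:renewal}}}
\

\emph{Step 1: an integral formula.}
For $s\in[0,\infty)^A$, let
$$Y_s=\sum_{n\in A}\sum_{b\in\SD_{J_n}}\xi_{n,b}\,\chi(b),$$
with independent Poisson variables $\xi_{n,b}$ of means $s_np_b$. Its mean is $m(s)$, and its zonotope in Lemma \ref{lem:Poisson} is $E(s)$. Since $\int_0^\infty e^{-u}u^k\,du=k!$, the convolution of the $G_n$ with $n\in A$ is the integral over $s$ of the law of $Y_s$. Let $G'$ be the convolution of the remaining $G_n$. It has mass $1$ at the origin, and it is a finite measure with moments of all orders, because $P_{J_n}(t)<1$ for $n\notin A$. We have
\begin{equation}\label{eq:integral}
G(L\one-y+Q_C)=\iint\PP(Y_s\in L\one-y-y'+Q_C)\,ds\,dG'(y').
\end{equation}
Recall from \eqref{eq:KT} that $L\one=m(Lc)$. Put
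$$\rho(s)=\|m(s-Lc)\|_{E(s)},\qquad\mathcal S=\{s;\ \tfrac12c_nL\le s_n\le2c_nL\text{ for }n\in A_0\}.$$
As $d\in A_0$ and $y\in W_d$, we have $\|y\|_{E(s)}\le\frac12$ on $\mathcal S$ for $L\ge L_0(y)$. The independence of the $m_n$ gives
\begin{equation}\label{eq:rho}
|s-Lc|\lesssim\rho(s)\,(1+|s|^{1/2}).
\end{equation}

\emph{Step 2: the upper bound.}
Let $M$ be a large constant. By Lemma \ref{lem:Poisson}(i), the integrand in \eqref{eq:integral} is
$$\lesssim\vol(E(s))^{-1}(1+\rho(s))^{-M}(1+\|y\|_{E(s)})^M(1+|y'|)^M.$$
The last factor is $G'$-integrable. Outside $\mathcal S$ we have $|s-Lc|\gtrsim L+|s|$, so $\rho(s)\gtrsim(L+|s|)^{1/2}$ by \eqref{eq:rho}. This region contributes $\lesssim(1+|y|)^ML^{d-M/2}$, which is at most $L^{-\kappa_\sigma}$ for $L\ge L_0(y)$. It remains to bound
$$\mathcal J=\int_{\mathcal S}\vol(E(s))^{-1}(1+\rho(s))^{-M}\,ds.$$

For $i\in\Z_{\ge0}^{A_1}$ and $R\ge1$, let
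$$\Delta(i,R)=\{s\in\mathcal S;\ \rho(s)\le R,\ e^{i_n}\le1+s_n<e^{i_n+1}\text{ for }n\in A_1\}.$$
On this set, $E(s)$ and $E_i$ contain fixed multiples of each other. So the difference of two of its points lies in a fixed multiple of $R\,\Omega_i$. By Lemma \ref{lem:vol},
\begin{equation}\label{eq:cell}
\int_{\Delta(i,R)}\vol(E(s))^{-1}ds\lesssim R^de^{-\Psi(i)}.
\end{equation}

We claim that if $\Delta(i,R)$ contains a point $s$, then $\dist(i,r\SB)\lesssim H$, where $H=1+\log R$. First, \eqref{eq:rho} gives $|s-Lc|\lesssim R^2\sqrt L$, so $i_n\le r/2+O(H)$ for $n\in A_1$. Next, \eqref{eq:F} comprises only finitely many distinct inequalities; choose one form $f$ for each. Since $f$ vanishes on $V$,
$$\sum_{n\in A_1}s_nf(m_n)=f(m(s-Lc))\lesssim R\Big(1+\sum_{f|_{W_n}\ne0}\sqrt{s_n}\Big).$$
Moving the negative terms to the right and taking logarithms, we see that $i$ satisfies \eqref{eq:F} up to an error $O(H)$.

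In each of these inequalities, replace the right side by the term that is largest at $i$. Together with $0\le z_n\le r/2$, this gives a system of linear inequalities in $z\in\R^{A_1}$. It is solved by $z=0$, all its solutions lie in $r\SB$, and $i$ violates it by $O(H)$. By Hoffman's theorem \cite{Hof}, the distance from a point to the solution set of a consistent linear system is at most the largest violation times a constant depending only on the coefficient matrix. Only finitely many matrices occur, so the claim follows.

For such $i$, \eqref{eq:growth} and the Lipschitz property of $\Psi$ give
$$\Psi(i)\ge\kappa_\sigma r+\eta_0\dist(i,r\SM)-O(H),$$
with a constant $\eta_0>0$. The number of lattice points within distance $j$ of $r\SM$ is $\lesssim r^{\ell_\sigma}(1+j)^d$. So the sum of \eqref{eq:cell} over all $i$ with $\Delta(i,R)\neq\emptyset$ is $\lesssim R^{M_0}e^{-\kappa_\sigma r}r^{\ell_\sigma}$, where $M_0$ does not depend on $M$. Taking $M>M_0$ and summing over $R=1,2,4,\dots$, we obtain $\mathcal J\lesssim L^{-\kappa_\sigma}(\log L)^{\ell_\sigma}$.

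\emph{Step 3: the lower bound.}
Keep only $y'=0$ in \eqref{eq:integral}. By Lemma \ref{lem:Poisson}(ii), it suffices to bound from below the integral of $\vol(E(s))^{-1}$ over $\{s\in\mathcal S;\ \rho(s)\le\frac12\}$.

Let $\alpha\in\SM$ and $z=r\alpha$. For each positive value $\theta$ of $\alpha$ on $A_1$, use the balance condition slightly below $\theta$. It gives $\gamma^\theta\in\R^A$, positive on $\{n\in A_1;\ \alpha_n\ge\theta\}$ and zero elsewhere, with $m(\gamma^\theta)\in\sum_{\alpha_n\ge2\theta}W_n$. The condition on $\gamma^\theta$ involves only two subsets of $A$, so $\gamma^\theta$ can be taken from a finite list independent of $\alpha$. Hence $\|L^\theta m(\gamma^\theta)\|_{E_z}\lesssim1$. Let $\gamma^0$ be the indicator vector of $A_1$, and put
$$u^*=\gamma^0+\sum_{\theta>0}L^\theta\gamma^\theta.$$
Then $u^*$ vanishes on $A_0$, $u^*_n\asymp e^{z_n}$ on $A_1$, and $\|m(u^*)\|_{E_z}\lesssim1$.

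Fix $\eta>0$ so small that $\eta e^{z_n}\le u_n^*/2$ on $A_1$ and $\eta\le c_n/2$ on $A_0$. For $0<\varepsilon\leq1$, consider the points
$$s=Lc+\varepsilon(u^*+\eta u),\qquad u\in\Omega_z.$$
They lie in $\mathcal S$ and satisfy $s_n\asymp\varepsilon e^{z_n}$ on $A_1$. So $E(s)$ contains a fixed multiple of $\sqrt\varepsilon E_z$, whereas $\|m(s-Lc)\|_{E_z}\lesssim\varepsilon$. Thus $\rho(s)\lesssim\sqrt\varepsilon$, and we fix $\varepsilon$ so that $\rho(s)\le\frac12$. As $\vol(E(s))\lesssim\vol(E_z)$, Lemma \ref{lem:vol} shows that these points contribute $\gtrsim e^{-\Psi(z)}=L^{-\kappa_\sigma}$.

On these points $\log s_n=r\alpha_n+O(1)$ for $n\in A_1$. Therefore two profiles give disjoint sets of points if their distance exceeds a large constant divided by $r$. The set $\SM$ contains $\gtrsim r^{\ell_\sigma}$ profiles separated in this way. Adding their contributions completes the proof. \qed

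\medskip
Comparing Proposition \ref{prop:renewal} with \eqref{eq:Gbound}, we note that
\begin{equation}\label{eq:zero}
\kappa_\sigma=0\quad\Longrightarrow\quad\ell_\sigma=0 .
\end{equation}

\section{\textbf{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:Lip}}}\label{sec:main}

Let $\kappa$ be the least $\kappa_\sigma$ over the optimal $\sigma$, and let $\ell$ be the largest $\ell_\sigma$ over the optimal $\sigma$ with $\kappa_\sigma=\kappa$. Call an optimal $\sigma$ \emph{dominant} if $(\kappa_\sigma,\ell_\sigma)=(\kappa,\ell)$, and put
$$\mu=\sum_{\sigma\text{ dominant}}\mu_\sigma .$$

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Fix a large $C\ge\chi^*$ and a word $I$. If $\sigma$ is not optimal, apply \eqref{eq:tilt} and \eqref{eq:Gbound} with some $t\in T_\sigma$ such that $t\cdot\one<\beta$. This gives $M_\sigma(I,L,C)=o(h(\delta))$. If $\sigma$ is optimal, then \eqref{eq:tilt}, Lemma \ref{lem:cyl} and Proposition \ref{prop:renewal} with $y=\chi(I)$ give
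$$M_\sigma(I,L,C)\asymp\mu_\sigma(\Lambda_I)\,e^{\beta L}L^{-\kappa_\sigma}(\log L)^{\ell_\sigma}\qquad(L\ge L_0(I)).$$
This is again $o(h(\delta))$ unless $\sigma$ is dominant. Consequently
\begin{equation}\label{eq:total}
\sum_\sigma M_\sigma(I,L,C)\asymp\mu(\Lambda_I)\,h(\delta)\qquad(\delta\le\delta_0(I)),
\end{equation}
with constants independent of $I$. Lemma \ref{lem:words} now yields \eqref{eq:main}.

If $\kappa=0$, then $\ell=0$ by \eqref{eq:zero}, and $\mu$ is a cylinder box-counting measure by Lemma \ref{lem:cyl}. Conversely, suppose that some measure satisfies \eqref{eq:bcm} on a nonempty set $R\subset\Lambda$. The upper inequality shows that $R$ has positive measure. The lower one then gives $\SN_\delta(\Lambda)\gtrsim\delta^{-\beta}$, which forces $\kappa=0$.
\end{proof}

The measure $\mu$ can also be recognized without reference to cylinders.

\begin{lemma}\label{lem:intrinsic}
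Uniformly over closed $F\subset\Lambda$ and relatively open $O\subset\Lambda$,
$$\limsup_{\delta\to0}\frac{\SN_\delta(F)}{h(\delta)}\lesssim\mu(F),\qquad\liminf_{\delta\to0}\frac{\SN_\delta(O)}{h(\delta)}\gtrsim\mu(O).$$
\end{lemma}

\begin{proof}
By \eqref{eq:main}, the upper limit is $\lesssim\sum\mu(\Lambda_I)$, summed over the cylinders of level $k$ that meet $F$. By \eqref{eq:total} and Lemma \ref{lem:words}(ii), the lower limit is $\gtrsim\sum\mu(\Lambda_I)$, summed over the cylinders of level $k$ contained in $O$. As $k\to\infty$, these sums tend to $\mu(F)$ and $\mu(O)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Lip}}]
We adapt the argument of \cite{HRWX}. Since Euclidean spaces are doubling, $\SN_\delta(f(X))\asymp\SN_\delta(X)$ uniformly in $X\subset\Lambda$. Taking $X=\Lambda$ shows that the two gauges coincide. Let $F\subset\Lambda$ be closed, and let $O\subset\Lambda'$ be an open neighbourhood of $f(F)$. By Lemma \ref{lem:intrinsic},
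$$\mu(F)\le\mu(f^{-1}(O))\lesssim\liminf_{\delta\to0}\frac{\SN_\delta(O)}{h(\delta)}\lesssim\mu'(\overline O).$$
Shrinking $O$ gives $\mu(F)\lesssim\mu'(f(F))$, and regularity extends this to Borel sets. The reverse inequality follows by using $f^{-1}$. The last assertion holds because both properties are unchanged by bi-Lipschitz maps and by the relation $\sim$.
\end{proof}

\section{\textbf{Existence of box-counting measures}}\label{sec:existence}

We keep the notation of Section \ref{sec:renewal}. The following lemma says that drifts which span the fluctuations of the first word $w_d$ also span their own fluctuations.

\begin{lemma}\label{lem:rigid}
Let $d\in S\subset[d]$ and $U=\spn\{m_n;\ n\in S\}$. If $W\subset U$, then $W_n\subset U$ for every $n\in S$.
\end{lemma}

\begin{proof}
Let $\pi_J$ be the coordinate projection onto $\R^J\subset\R^d$, so that $W_n=\pi_{J_n}W$. List $S$ as $d=n_1>\dots>n_q$. Put $K_i=J_{n_i}\setminus J_{n_{i+1}}$ for $i<q$, and $K_q=J_{n_q}$. Lifting letters to $\SD$, we can write $m_{n_i}=\pi_{J_{n_i}}v^i$, where $v^i\in W$ has all coordinates positive. By hypothesis, there are linear forms $g_i\in W^*$ with $v=\sum_ig_i(v)m_{n_i}$ for $v\in W$. Define
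$$X_k=\Big\{g\in W^*;\ g=\sum_{i\le k}g(v^i)\,g_i\Big\},\qquad X_0=\{0\}.$$
For $j\in K_k$, the $j$-th coordinate is a nonzero element of $X_k$.

We show by induction that $\dim X_k=1$ for $k\geq1$. If $g\in X_k$ and $g(v^k)=0$, then $g\in X_{k-1}$, so $g$ is zero or a multiple of a coordinate. No coordinate vanishes at $v^k$, so $g=0$. Thus $g\mapsto g(v^k)$ is injective on $X_k$, as required.

It follows that each $\pi_{K_k}W$ is a line. The sum of these $q$ lines contains $\sum_{n\in S}W_n$, which contains the $q$-dimensional space $U$. So the three spaces are equal.
\end{proof}

By Theorem \ref{thm:main}, a box-counting measure exists if and only if the condition in part (i) below holds for some optimal $\sigma$.

\begin{prop}\label{prop:criterion}
Let $\sigma$ be optimal, and put $e=\dim V-\#A_0$.

$(i)$ We have $\kappa_\sigma=0$ if and only if there is a set $S$ with $A_0\subset S\subset A$ such that
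\begin{equation}\label{eq:criterion}
W\subset\spn\{m_n;\ n\in S\},\qquad\sum_{n\in S\setminus A_0}\gamma_nm_n\in V\ \text{ for some }\gamma_n>0 .
\end{equation}
Otherwise $\frac14\le\kappa_\sigma\le\frac e2$.

$(ii)$ If $V=\R^d$, then $(\kappa_\sigma,\ell_\sigma)=(\frac12(d-\#A),0)$.

$(iii)$ If $e\le1$, then $(\kappa_\sigma,\ell_\sigma)$ is $(0,0)$ or $(\frac12,0)$.
\end{prop}

\begin{proof}
(i) Given $S$, let $\alpha_n=\frac12$ on $S\setminus A_0$ and $\alpha_n=0$ on $A\setminus S$. This profile is balanced, and $\psi(\alpha)=0$ by Lemma \ref{lem:rigid}.

Now suppose that no such $S$ exists. Take $\alpha\in\SM$ whose coordinates are $0$ or powers of $\frac12$, and let $S=\{n\in A;\ \alpha_n\ge\frac12\}$. For $\theta\in[\frac14,\frac12)$ we have $V_{2\theta}=V$ and $U_\theta=\spn\{m_n;\ n\in S\}$. Balance gives the second condition in \eqref{eq:criterion}, so the first one fails. Hence the integrand in \eqref{eq:psi} is at least $1$ on $[\frac14,\frac12)$, and $\kappa_\sigma\ge\frac14$. Also $\kappa_\sigma\le\psi(0)=e/2$.

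(ii) Every profile is balanced, and $\psi(\alpha)=\frac12(d-\#A_0)-\sum_{n\in A_1}\alpha_n$.

(iii) If $\SB=\{0\}$, the pair is $(e/2,0)$. Otherwise take a nonzero $\alpha\in\SB$. Let $\theta$ be slightly less than $\max_{A_1}\alpha_n$, and let $S=\{n\in A;\ \alpha_n>\theta\}$. Then $V_{2\theta}=V$, so $V$ contains a nonzero positive combination of the $m_n$, $n\in S\setminus A_0$. Since $e\leq1$, this vector and the $m_n$ with $n\in A_0$ span $V\supset W$. So \eqref{eq:criterion} holds, and \eqref{eq:zero} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:generic}}]
The numbers $t\cdot\chi(a)=-\log p_a$ are the same for all minimizers, so the minimizer is unique. As $V\supset W=\R^d$, Proposition \ref{prop:criterion}(ii) gives the rest.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:range}(i)}]
The gap between $0$ and $\frac14$ is part of Proposition \ref{prop:criterion}(i). If $d=1$, then $e=0$ and $\kappa=0$. Suppose that $d\ge2$ and $\kappa>(d-2)/2$. Then every optimal $\sigma$ has $e=d-1$, that is, $A_0=\{d\}$ and $W=\R^d$. By Proposition \ref{prop:criterion}(ii), it also has $A=\{d\}$.

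Fix one optimal $\sigma$ with its minimizer $t$. By \eqref{eq:KT}, $\one$ is a positive multiple of $-\nabla P_{[d]}(t)$, and $P_{[d]}$ is strictly convex. So $t$ is the unique minimizer of $t'\cdot\one$ on $\{t';\ P_{[d]}(t')\le1\}$. This set contains $T_{\sigma'}$ for every $\sigma'$. Hence every $\sigma'$ is optimal, and its minimizer is $t$. Since each $\sigma'$ has $A=\{d\}$, we get $P_{\{j\}}(t)<1$ for all $j$. But $\SD$ embeds in $\prod_j\SD_{\{j\}}$, so
$$1=P_{[d]}(t)\le\prod_{j=1}^dP_{\{j\}}(t)<1,$$
a contradiction.

Finally, let $d=3$. Each optimal $\sigma$ has $e\le1$ or $V=\R^3$, so $\ell_\sigma=0$ and $2\kappa_\sigma\in\Z$. Together with $\kappa\le\frac12$, this proves the last assertion.
\end{proof}

\section{\textbf{Bara\'nski sponges with logarithmic gauges}}\label{sec:examples}

We call a coordinate $i$ \emph{slow} if $\chi_i(a)<\chi_j(a)$ for all $a\in\SD$ and $j\ne i$. In that case $\beta_\sigma=-\infty$ whenever $\sigma(1)\ne i$. Indeed, for small $\eta>0$, increasing $t_{\sigma(1)}$ by $u>0$ and decreasing $t_i$ by $(1+\eta)u$ increases no $P_{J_n}$, while it decreases $t\cdot\one$ by $\eta u$.

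\begin{proof}[\textbf{Verification of Example \ref{ex:five}}]
The first coordinate is slow. Let $t=(\log2/\log3,s,s)$, $u=4^{-s}+5^{-s}$ and $v=4^{-s}$. Then
$$P_{\{1\}}(t)=1,\qquad P_{\{1,2,3\}}(t)=\frac{u^2+v^2}2=1,$$
and $P_{\{1,2\}}(t)=P_{\{1,3\}}(t)=(u+v)/2<1$ because $u\neq v$. For both permutations with $\sigma(1)=1$, we have $m_1=(\log3,0,0)$, and by symmetry $m_3=(\log3,\xi,\xi)$ with $\xi>\log3$. So $\one$ is a positive combination of $m_1$ and $m_3$, and $t$ is a minimizer. The vectors $\chi(a)$ span $\R^3$. Theorem \ref{thm:generic} gives $(\kappa,\ell)=(\frac12,0)$.
\end{proof}

The remaining examples come from one construction.

\begin{lemma}\label{lem:realize}
Let $f_1,\dots,f_N$ be linear forms on $\R^q$, $q\geq 1$, with integer coefficients, and let $A'\subset\{1,\dots,N\}$. Let $e_0,\dots,e_N$ be a basis of $\R^{N+1}$. There is a Bara\'nski sponge in $\R^{N+2}$ whose pair $(\kappa,\ell)$ is the one given by Definition \ref{def:profile} for the data
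$$A_0=\{0\},\quad A_1=A',\quad m_n=e_n,\quad W_n=\R e_n+\Big\{\sum_{i>n}f_i(\zeta)e_i;\ \zeta\in\R^q\Big\}.$$
\end{lemma}

\begin{proof}
Label the coordinates $*,0,1,\dots,N$, and take $e_n\in\R^{\{0,\dots,N\}}$ to be the indicator vector of $\{n,\dots,N\}$. Let $\mathcal T$ consist of the $2q$ standard basis vectors of $\R^q$ and their negatives. For $\zeta\in\mathcal T$ put $v^\zeta=He_0+\sum_if_i(\zeta)e_i$, where the integer $H$ is so large that all entries are at least $2$.

For $J\subset\{0,\dots,N\}$, let $F(J)=1$ if $J$ is empty or equals $\{n,\dots,N\}$ with $n\in\{0\}\cup A'$, and let $F(J)=\frac12$ otherwise. For an integer $\lambda$ and $J'\subset\{0,\dots,N\}$, put $\lambda_{J',j}=\lambda$ if $j\in J'$, and $\lambda_{J',j}=1/\lambda$ otherwise. Then
$$\prod_{j\in J}\lambda_{J',j}=\lambda^{\#J'}\lambda^{-\#(J\triangle J')},$$
and the matrix $(\lambda^{-\#(J\triangle J')})_{J,J'}$ tends to the identity as $\lambda\to\infty$. So for large $\lambda$ there are positive rationals $\gamma_{J'}$ with
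\begin{equation}\label{eq:mix}
F(J)=\sum_{J'}\gamma_{J'}\prod_{j\in J}\lambda_{J',j}\qquad\text{for all }J.
\end{equation}

Let $g$ be a large integer divisible by $\lambda$ and by the denominators of all $\gamma_{J'}/(2q)$. In the coordinate $*$, reserve $g\gamma_{J'}/(2q)$ intervals of length $g^{-2}$ for each pair $(\zeta,J')$. In the coordinate $j$, reserve $\lambda g^{v_j^\zeta}$ intervals of length $g^{-2v^\zeta_j}$ for each $\zeta$. For large $g$, the intervals of each coordinate can be placed disjointly in $[0,1]$. For each interval belonging to $(\zeta,J')$, choose $\lambda_{J',j}\,g^{v_j^\zeta}$ of the intervals belonging to $\zeta$ in each coordinate $j$, and take all the resulting product boxes. These boxes define a Bara\'nski sponge, in which the coordinate $*$ is slow.

Let $t=\frac12\one$. By \eqref{eq:mix}, the letters of $\SD_{J\cup\{*\}}$ that belong to a given $\zeta$ have total weight $F(J)/(2q)$. So $P_{J\cup\{*\}}(t)=F(J)$. When $F(J)=1$, the corresponding mean vector is $2\log g$ times the vector with entry $1$ at $*$, entry $H$ on $J$, and zeros elsewhere. In particular, $\one$ is a positive combination of the mean vectors for $J=\emptyset$ and $J=\{0,\dots,N\}$. Hence every $\sigma$ with $\sigma(1)=*$ is optimal with minimizer $t$, and these two sets form its $A_0$.

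The permutation $(*,N,N-1,\dots,0)$ uses all sets $J$ with $F(J)=1$. The balanced profiles of any other optimal permutation, extended by zeros, are balanced for this one and have the same value of $\psi$. So this permutation is dominant. For $\theta<\frac12$ the axis of $*$ lies in both $U_\theta$ and $V_{2\theta}$, so we may factor it out. If we index the set $\{*,n,\dots,N\}$ by $n$, then, up to positive multiples of the $m_n$, the stated data remain.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:range}(ii)}]
Take $N=q=d-2$, $f_i(\zeta)=\zeta_i$ and $A'=\emptyset$. The only profile has $\psi=N/2$, so $\kappa=(d-2)/2$.

Next take $N=3$, $(f_1,f_2,f_3)=(\zeta_1,\zeta_2,-\zeta_1)$ and $A'=\{1,2,3\}$. Then $W_0=\spn\{e_0,e_1-e_3,e_2\}$ and $W_2=\spn\{e_2,e_3\}$. Apply \eqref{eq:F} to the sum of the coefficients of $e_1$ and $e_3$. It shows that a balanced profile has $\max\{\alpha_1,\alpha_3\}\le\alpha_2/2\le\frac14$. For $\frac14\le\theta<\frac12$ we thus have $e_1-e_3\in V_{2\theta}\setminus U_\theta$, so $\psi\ge\frac14$. The profile $(\frac14,\frac12,\frac14)$ is balanced and attains this bound, because $e_2\in W_0$ and $W_0+W_2=\R^4$.
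\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:range}(iii)}]
In Lemma \ref{lem:realize} we take $f_i(\zeta)=\zeta_{c(i)}$, and call $c(i)$ the color of the index $i$. We require each $i\in A'$ to be the last index of its color. Let $i^-$ be the preceding index of the color $c(i)$, or $0$ if there is none. Put
$$u_i=\sum_{i'\ge i,\ c(i')=c(i)}e_{i'}.$$
Then $e_0,u_1,\dots,u_N$ is a basis, $m_i=u_i$ for $i\in A'$, and $W_n$ is spanned by $e_n$ and the $u_i$ with $i^-\le n<i$. Extend a profile by $\alpha_i=0$ for $i\notin A'\cup\{0\}$, and let $b_i=\max\{\alpha_n;\ i^-\le n<i\}$. For $\theta<\frac12$, the space $U_\theta$ is spanned by $e_0$ and the $u_i$ with $\alpha_i>\theta$. The space $V_{2\theta}$ is spanned by $e_0$ and the $u_i$ with $\max\{\alpha_i,b_i\}>2\theta$. Therefore $\alpha$ is balanced if and only if $\alpha_i\le b_i/2$ for all $i\geq1$, and in that case
\begin{equation}\label{eq:color}
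\psi(\alpha)=\sum_{i=1}^N\Big(\frac{b_i}2-\alpha_i\Big).
\end{equation}

Let $K\geq1$. Divide the colors into groups $Y_1,\dots,Y_{K+1}$ of sizes $y_1,\dots,y_{K+1}\geq 1$, and put $q_k=y_{k+1}+\dots+y_{K+1}$. Arrange the indices in $K+1$ consecutive blocks. The $k$-th block lists each color of $Y_{k+1}\cup\dots\cup Y_{K+1}$ once, and then each color of $Y_k$ once; it has $q_{k-1}$ indices. Let $A'$ consist of the indices that carry a color of $Y_k$ in the $k$-th block, for $k\le K$.

Let $\hat\alpha_k$ be the maximum of $\alpha$ on the $k$-th block, and let $\hat\alpha_0=1$. Going through the indices in order, we see that $\alpha$ is balanced if and only if $\hat\alpha_k\le\hat\alpha_{k-1}/2$ for $1\le k\le K$, and that then $b_i=\hat\alpha_{k-1}$ throughout the $k$-th block. So \eqref{eq:color} gives
$$\psi(\alpha)\ge\frac{q_0}2+\sum_{k=1}^K\Big(\frac{q_k}2-y_k\Big)\hat\alpha_k,$$
with equality if and only if $\alpha$ is constant on the part of $A'$ in each block. We make two choices.

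First let $K=1$, $y_1=1$ and $y_2=2$. Then $\psi=\frac32$ on the whole segment $\SB=[0,\frac12]$. We obtain a sponge $\Lambda^{(0)}\subset\R^7$ with $(\kappa,\ell)=(\frac32,1)$.

Second, for any $K\geq 1$, let $y_k=2^{K-k}$ for $k\le K$ and $y_{K+1}=1$, so that $q_k=2^{K-k}$. All the coefficients $q_k/2-y_k$ are negative, so the unique minimizer has $\hat\alpha_k=2^{-k}$. We obtain a sponge $\Lambda^{(K)}$ with $\ell=0$ and
$$\kappa=2^{K-1}-\sum_{k=1}^K2^{K-2k-1},$$
which is an odd multiple of $2^{-K-1}$.

A product of Bara\'nski sponges is a Bara\'nski sponge. Since $\SN_\delta(\Lambda\times\Lambda')\asymp\SN_\delta(\Lambda)\SN_\delta(\Lambda')$, the exponents $\kappa$ and $\ell$ add under products. Given $x$ and $\ell_0$, choose $K\geq1$ with $2^{K+1}x\in\Z$. The product of $\ell_0$ copies of $\Lambda^{(0)}$ and a suitable number of copies of $\Lambda^{(K)}$ has $\ell=\ell_0$ and $\kappa-x\in\Z$.
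\end{proof}

\end{document}
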